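# Global convergence of nonconvex IRLS, and sparse recovery below the ℓ¹ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iteratively reweighted least squares (IRLS) for the nonconvex ℓᵖ penalty, p < 1, is observed to recover sparse vectors from fewer measurements than ℓ¹ minimization. Its known recovery guarantees are local or conditional. We prove that, for every p ∈ [0,1), IRLS with the standard weights, the least-squares start and an explicit geometric smoothing schedule recovers all s-sparse vectors in ℝᴺ from m = O(s log(eN/s)) Gaussian measurements. The error bound halves every O(log log(16N/m)) iterations, and recovery is robust to noise.

For a fixed signal and large s and N/s, 2(s_eff + o(s)) log(N/s) measurements suffice, where s_eff ≤ s is an explicit function of the signal's magnitudes. This is below the Donoho–Tanner threshold by a factor of more than 4.5 for Gaussian amplitudes, and by an unbounded factor for decaying signals. We also show that the usual adaptive smoothing rules fail for every p < 1, even with arbitrarily small restricted isometry constants. Finally, for p = 1 and Gaussian matrices, we reduce the best known global iteration bound from polynomial in N to polylogarithmic in N/m.

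## 1. Introduction

Let $A\in\mathbb R^{m\times N}$ have rank $m$, and let $y=Ax^*+w$, where $x^*$ has at most $s$ nonzero entries. IRLS for the $\ell^p$ penalty is the iteration

$$x^{k+1}=\arg\min\Big\{\sum_i\omega_i^kz_i^2:\ Az=y\Big\},\tag{1}$$

with one of the two standard choices of weights

$$\omega_i^k=\big((x_i^k)^2+\varepsilon_k^2\big)^{(p-2)/2}\qquad\text{or}\qquad\omega_i^k=\max(|x_i^k|,\varepsilon_k)^{p-2}.\tag{2}$$

Voronin and Daubechies [VD] proved convergence of a penalized variant for convex exponents. They stressed the role of the smoothing sequence $\varepsilon_k$, and noticed that exponents below 1 can give sharper reconstructions. The nonconvex method goes back to FOCUSS [GR]. Chartrand and Yin [CY] found experimentally that, with gradually decreasing $\varepsilon_k$, it needs markedly fewer measurements than $\ell^1$ minimization.

### Best previous results

**The case $p<1$.** Daubechies, DeVore, Fornasier and Güntürk [DDFG] proved superlinear convergence from a starting point close to $x^*$. Peng, Kümmerle and Vidal [PKV] improved this local theory. Other results give only stationarity, or are conditional on the limit of an adaptively chosen $\varepsilon_k$ [DDFG, LXY]. The recent accounts [LLMZ, KMaS] still record only local recovery guarantees for this problem.

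**The case $p=1$.** Global convergence under the null space property is proved in [DDFG, ABH]. Kümmerle, Mayrink Verdun and Stöger [KMS] proved a global linear rate. For Gaussian matrices their bound is $O(N\sqrt{(\log N)/m}\,\log(1/\xi))$ iterations for relative error $\xi$. Their rate is the sparse-recovery benchmark in [KMaS].

**Beating $\ell^1$.** Other algorithms are known to improve on the $\ell^1$ threshold for suitable signals. Examples are two-step reweighted $\ell^1$ minimization [KXAH] and approximate message passing [DJM]; see also [T]. I know of no such theorem for IRLS.

This paper proves global recovery for $p<1$ (Theorem 1) and recovery below the $\ell^1$ threshold (Theorem 2). It shows that the usual adaptive smoothing rules admit no global guarantee under restricted isometry alone (Theorem 3). It also gives a polylogarithmic iteration bound for $p=1$ (Theorem 4).

## 2. Results

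We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. Put

$$\mu=\frac mN,\qquad L=\log\log\frac{16}{\mu}\ge1,\qquad P=A^\dagger A,\qquad E=\mu^{-1}P-I,$$

$$\delta_K=\max_{|T|\le K}\|E_{TT}\|,\qquad \zeta=\mu^{-1/2}\|A^\dagger w\|.$$

Here $P$ is the orthogonal projector onto the row space of $A$. Invertible row operations on $(A,y)$ do not change (1). In the normalization $AA^{\mathsf T}=\mu^{-1}I$, the number $\delta_K$ is the usual restricted isometry constant and $\zeta=\|w\|$. A *Gaussian* matrix has independent $\mathcal N(0,1/m)$ entries.

### 2.1 The nonconvex case

Fix $p\in[0,1)$ and $\eta\in(0,1]$. Run (1) with either choice in (2), from $x^0=0$, so that $x^1=A^\dagger y$. Use the schedule

$$\varepsilon_k=\varepsilon_0(1+\eta)^{-k/\ell},\qquad \ell=\Big\lceil\frac{10L}{(1-p)\eta}\Big\rceil .\tag{3}$$

The schedule does not involve $s$. In Theorems 1 and 2 and their proofs, $c$ and $C$ denote positive constants depending only on $p$ and $\eta$.

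We say that **IRLS recovers $x^*$** if, for every $w$ and every positive $\varepsilon_0\ge2\mu\|x^*\|_\infty$,

$$\|x^{k+1}-x^*\|\le C\sqrt s\,\varepsilon_k/\mu\qquad\text{for all $k$ such that }\ \zeta\le c\sqrt s\,\varepsilon_k/\mu.\tag{4}$$

For $w=0$ this is linear convergence to $x^*$. For $w\neq0$, take $\varepsilon_0$ large enough that $k=0$ qualifies. Stopping at the last qualifying $k$ then gives error $O(\zeta)$.

**Theorem 1 (global recovery).**

(a) If $2s\le N$ and $\delta_{2s}\le c/\sqrt L$, then IRLS recovers every $s$-sparse vector.

(b) If $A$ is Gaussian and $m\ge Cs\log(eN/s)$, then with probability at least $1-Ce^{-cm}$, IRLS recovers every $s$-sparse vector.

The order of $m$ in (b) is the one necessary for stable uniform recovery by any method [FR, Ch. 11].

Define the *effective sparsity* of an $s$-sparse vector $x$ by

$$s_{\rm eff}(x)=\sup_{t>0}\ \frac1{t^2}\sum_{i:\,|x_i|\le t}x_i^2\ \le\ s .$$

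**Theorem 2 (below the ℓ¹ threshold).** Let $\alpha\in(0,1]$, and take $1+\eta=(1+\alpha)^{1/16}$. Suppose $s\ge C$ and $N\ge Cs$. Fix an $s$-sparse $x^*$, and let $A$ be Gaussian with

$$m\ \ge\ 2\big(s_{\rm eff}(x^*)+\alpha s\big)\log(N/s).$$

Then IRLS recovers $x^*$ with probability at least $1-Ce^{-cs}$.

For comparison, let $N\to\infty$ with $s/N$ fixed, and then let $s/N\to0$. The sharp threshold for $\ell^1$ minimization is $m=(2+o(1))s\log(N/s)$, whatever the magnitudes of the $s$ nonzero entries [DT, ALMT]. Theorem 2 always matches this leading constant as $\alpha\to0$. It improves the constant whenever $s_{\rm eff}/s$ stays away from 1.

- Suppose the nonzero entries are independent copies of $X\sim\mathcal N(0,1)$. By the Glivenko–Cantelli theorem, $s_{\rm eff}/s\to\sup_t t^{-2}\,\mathbb E[X^2;|X|\le t]\approx0.214$. So $0.44\,s\log(N/s)$ measurements suffice.
- Suppose the magnitudes are $e^{-j/b}$, $1\le j\le s$. Then $s_{\rm eff}\le1+b/2$. For $b=o(s)$, any fixed positive fraction of the $\ell^1$ threshold suffices once $s$ and $N/s$ are large.

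**Initialization and iteration count.** Both proofs give $\|E_{SS}\|\le1/2$ on the support $S$ of $x^*$. For $w=0$, the computable choice $\varepsilon_0=4\sqrt\mu\,\|x^1\|$ therefore lies between $2\mu\|x^*\|$ and $5\mu\|x^*\|$. With this choice, relative error $\xi\le1/2$ is reached in

$$O\big(\log\log(16N/m)\cdot\log(s/\xi)\big)\ \text{ iterations.}$$

### 2.2 The adaptive rules fail

The rule of [DDFG] is $\varepsilon_k=\min(\varepsilon_{k-1},r_{K+1}(x^k)/N)$, where $r_{K+1}$ is the $(K+1)$-st largest magnitude. The rule of [KMS, PKV] replaces $r_{K+1}$ by $\sigma_K$, the $\ell^1$ error of best $K$-term approximation. Both force $\varepsilon_k\le\|x^1\|_1/N$ for $k\ge1$.

**Theorem 3.** For every $p\in[0,1)$, $K\ge2$ and $\delta>0$, there are a matrix $A$ with $\delta_K\le\delta$ and a 2-sparse $x^*$ with the following property. If $w=0$, $x^0=0$ and $0<\varepsilon_k\le\|x^1\|_1/N$ for all $k\ge1$, then $\|x^k-x^*\|_\infty\ge1/2$ for all $k\ge1$.

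### 2.3 The convex case

Let $p=1$ and $w=0$. Use the second choice in (2), start from any $x^0$ with $Ax^0=y$, and put

$$\varepsilon_k=\frac\kappa N\min_{j\le k}\sigma_s(x^j).\tag{5}$$

Stop if $\varepsilon_k=0$, keeping all later iterates equal to $x^k$. For $\kappa=1$ this is the algorithm of [KMS]. A smaller factor $\kappa$ was used in [ABH].

The matrix $A$ has the *null space property* (NSP) of order $s$ with constant $\rho$ if $\|h_T\|_1\le\rho\|h_{T^c}\|_1$ for all $h\in\ker A$ and $|T|\le s$.

**Theorem 4.** Assume the NSP of order $s$ with $\rho<1$, and let $\kappa\in(0,1]$ satisfy $\rho+\kappa/4<1$. Let $\Lambda\ge1$ and $\beta$ satisfy

$$\|h\|^2\le\frac\Lambda N\|h\|_1^2\quad(h\in\ker A),\qquad\|P_{TT}\|\le\beta\quad(|T|\le s).$$

Then for every $s$-sparse $x^*$ and every feasible $x^0$,

$$\|x^k-x^*\|_1\le C\exp\Big(-\frac{ck}{(1+\beta\Lambda)\log^2(2\Lambda)}\Big)\|x^0-x^*\|_1,$$

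where $c,C$ depend only on $\rho,\kappa$.

In particular, let $\kappa=1$ and let $A$ be Gaussian with $m\ge Cs\log(eN/s)$. With probability at least $1-2e^{-cm}$, for all $x^*$ and $x^0$, the error is reduced by a factor $\xi\le 1/2$ within $O(\log^3(eN/m)\log(1/\xi))$ iterations.

### 2.4 Method and credit

For $p<1$, an exact identity turns IRLS into scalar recursions coupled by an interference term. Each recursion has a threshold of order $\varepsilon_k/\mu$. A coordinate that stays above the threshold grows doubly exponentially and is fitted within $O(L)$ steps. Interference can interrupt this growth, and can push false coordinates over the threshold. We control both effects along the whole trajectory by splitting $E_{TT}$ into a part with very small operator norm and a part with small Frobenius norm.

Geometric reduction of $\varepsilon$ appears in [CY, MGJK]. Bounding false coordinates along a continuation path is a familiar strategy [WLZ], and decaying magnitudes are known to help greedy methods [DW]. The proof of Theorem 4 uses the smoothed objective of [KMS], but measures its decrease over a window of iterations.

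## 3. A deterministic recovery criterion

Put $q=1-p$ and $R=1+\eta$. According to the choice in (2), let

$$D(t)=(1+t^2)^{(1+q)/2}\qquad\text{or}\qquad D(t)=\max(1,t)^{1+q}.$$

The function $D$ is nondecreasing, and $\max(1,t^{1+q})\le D(t)\le1+t^2$. Let $t_*$ maximize $t/D(t)$, and let $r_*\in[1/2,1]$ be the maximum. Define the threshold

$$\tau_k=r_*\varepsilon_k/\mu .$$

Then $\tau_0\ge\|x^*\|_\infty$ and $\tau_{k+\ell}=\tau_k/R$.

**Proposition 5.** There are constants $c_*\in(0,1/2]$ and $C_*$, depending only on $p,\eta$, for which the following holds. Let $S\supset\operatorname{supp}x^*$ have size $s$. Let $1\le b\le N-s$, $\theta\in(0,1]$, $g>0$ and $0\le\gamma\le f$. Assume:

**(H1)** For every $B\subset S^c$ of size $b$, with $T=S\cup B$, we can write $E_{TT}=G+F$, where

$$\|G\|\le g/\sqrt L,\qquad\|F\|_F\le f,\qquad\|F_{BS}\|_F\le\gamma .$$

**(H2)** $\|P\Gamma P\|\le g/\sqrt L$ for every diagonal $\Gamma$ with $0\le\Gamma\le\theta^2I$ and $\operatorname{tr}\Gamma\le s/\mu$.

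**(H3)** $f+g\le c_*$, and

$$R^5\gamma\sqrt{s_{\rm eff}(x^*)}+C_*(g+f^2+f\mu^q)\sqrt s<\theta\sqrt b .$$

Then $\|x^{M+1}-x^*\|\le C\sqrt s\,\tau_M$ for every $M\ge0$ with $\zeta\le g\sqrt s\,\tau_M$.

When $g$ is a constant depending only on $p,\eta$, this conclusion gives (4).

**Proof.** Fix such an $M$. Set

$$t_i^k=|x_i^k|/\varepsilon_k,\qquad d_i^k=D(t_i^k),\qquad u_i^k=x_i^{k+1}/d_i^k .$$

The weights at step $k$ are proportional to $1/d_i^k$, so optimality in (1) gives $Pu^k=u^k$. By definition,

$$t_i^{k+1}=r_*\,d_i^k\,\frac{|u_i^k|}{\mu\tau_{k+1}} .\tag{6}$$

**Step 1: the false coordinates.** Say that $i\notin S$ *fires* at time $k$ if $|u_i^k|>\theta\mu\tau_{k+1}$. If $i$ has not fired before time $k$, then $t_i^k\le\theta t_*$. This follows by induction from (6), since $t_i^0=0$ and $r_*D(t_*)=t_*$.

There are two cases.

- If at least $b$ indices fire by time $M$, let $B$ consist of the first $b$ to fire, with ties broken arbitrarily. Let $k_*$ be the first time by which all of them have fired.
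- Otherwise, let $B\subset S^c$ be any set of size $b$ containing all indices that fire by time $M$, and let $k_*=M$.

Put $T=S\cup B$. In both cases no index outside $T$ fires before time $k_*$, so

$$t_i^k\le\theta t_*\qquad(i\notin T,\ k\le k_*).\tag{7}$$

All times below lie in $[0,k_*]$. Step 5 will exclude the first case.

**Step 2: decoupling.** Let $e^k$ be supported on $T$, with $e_i^k=x_i^*-(d_i^k-1)u_i^k$ for $i\in T$. Let $\Gamma_k$ be diagonal, with entries $d_i^k-1$ outside $T$ and $0$ on $T$. Then

$$x^{k+1}-x^*=u^k+\Gamma_ku^k-e^k.\tag{8}$$

Applying $P$ gives

$$(I+P\Gamma_kP)u^k=Pe^k+A^\dagger w.\tag{9}$$

By (H1), $\|P_{TT}\|\le4\mu$. Hence $\|Pe^k\|\le2\sqrt\mu\|e^k\|$, and $\|v_T\|\le2\sqrt\mu\|v\|$ whenever $Pv=v$. Put $a_k=(\|e^k\|+\zeta)/\tau_k$. Since $P\Gamma_kP$ is positive semidefinite, (9) gives

$$\|u^k\|\le2\sqrt\mu\,\tau_ka_k.\tag{10}$$

Define the interference $n^k=\mu^{-1}u^k_T-e^k$. Also put $\nu=\mu^{-1}(A^\dagger w)_T$ and $\nu^k=-\mu^{-1}(P\Gamma_kPu^k)_T$. By (9) and (10),

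$$n^k=(G+F)e^k+\nu+\nu^k,\qquad\|\nu\|\le2\zeta,\qquad\|\nu^k\|\le4\|P\Gamma_kP\|\,\tau_ka_k.\tag{11}$$

Let $\lambda_i^k=\mu(d_i^k-1)\ge0$. For $i\in T$ we have $e_i^k=x_i^*-\lambda_i^k(e_i^k+n_i^k)$. Solving this equation gives

$$u_i^k=\mu\,\frac{x_i^*+n_i^k}{1+\lambda_i^k},\qquad e_i^k=\frac{x_i^*-\lambda_i^kn_i^k}{1+\lambda_i^k}.\tag{12}$$

**Step 3: a large coordinate is fitted within $\ell$ steps.** Let $W_k=\{j:\max(0,k-\ell)\le j\le k\}$. We claim that for a constant $C_1$ and all $i\in T$,

$$|e_i^k|\le\tau_k\,\psi\Big(\frac{|x_i^*|}{\tau_k}\Big)+\Big(1+\frac R\eta\Big)\max_{j\in W_k}|n_i^j|,\qquad \psi(r)=\begin{cases}r,&r\le R^4,\\ C_1\mu^qr^{-q},&r>R^4.\end{cases}\tag{13}$$

By (12), $|e_i^k|\le|x_i^*|/(1+\lambda_i^k)+|n_i^k|$. So (13) is immediate if $|x_i^*|\le R^4\tau_k$, or if $|n_i^j|>(\eta/R)|x_i^*|$ for some $j\in W_k$.

Assume neither holds. Then $k>\ell$, because $|x_i^*|\le\tau_0$. For $k-\ell\le j<k$ we have $|x_i^*+n_i^j|\ge|x_i^*|/R$ and $\tau_{j+1}\le R\tau_k$.

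Put $\bar d_j=\min(d_i^j,\eta/\mu)$. The function $d\mapsto d/(1+\mu d)$ is increasing, so $d_i^j/(1+\lambda_i^j)\ge\bar d_j/R$. Thus (6) and (12) give

$$t_i^{j+1}\ge\frac{|x_i^*|}{R^3\tau_k}\,r_*\bar d_j\ge R\,r_*\bar d_j.\tag{14}$$

Since $D(t)\ge\max(t/r_*,t^{1+q})$, it follows that

$$d_i^{j+1}\ge\max\{R\bar d_j,\ (\bar d_j/2)^{1+q}\}.$$

In particular, once $d_i^j$ reaches $\eta/\mu$, it stays at least that large for the rest of the window.

Until then, $d_i^j$ grows by a factor of at least $R$ per step, starting from a value at least 1. As $R^{1/\eta}\ge2$, it reaches $16^{1/q}$ within $\lceil4/(q\eta)\rceil$ steps. For $d\ge16^{1/q}$ we have $(d/2)^{1+q}\ge d^{1+q/2}$. As $(1+q/2)^{2.5/q}\ge e$, a further $\lceil2.5L/q\rceil$ steps would give $\log d_i^j\ge e^L=\log(16/\mu)$.

These two step counts sum to at most $\ell-1$. Therefore $\bar d_{k-1}=\eta/\mu$. The first inequality in (14) now gives $t_i^k\ge c|x_i^*|/(\mu\tau_k)$, and so

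$$1+\lambda_i^k\ge\mu d_i^k\ge c\,\mu^{-q}\big(|x_i^*|/\tau_k\big)^{1+q}.$$

This proves (13).

**Step 4: bounds along the trajectory.** Let $\varphi_k=\big(\sum_{i\in S}\psi(|x_i^*|/\tau_k)^2\big)^{1/2}$. The definition of $s_{\rm eff}$, with $t=R^4\tau_k$, gives

$$\varphi_k\le R^4\sqrt{s_{\rm eff}(x^*)}+C_1\mu^q\sqrt s.\tag{15}$$

Let $\chi(r)=\min(r,r^{-q})$, with $\chi(0)=0$, and put

$$\Phi_k=C_2\Big[\Big(\sum_{i\in S}\chi(|x_i^*|/\tau_k)^2\Big)^{1/2}+\frac\zeta{\tau_k}\Big].$$

Since $\psi\le C\chi$, we can fix $C_2$ so that $\Phi_k\ge\varphi_k+(3+2R/\eta)\zeta/\tau_k$. We have

$$\Phi_k\le2C_2\sqrt s,\qquad\Phi_j\le2\Phi_k\quad(j\in W_k),\qquad\sum_{k\le M}\Phi_k^2\le CsL.\tag{16}$$

The first bound uses $\chi\le1$ and $\zeta\le\sqrt s\,\tau_M$. The second uses $\tau_k\le\tau_j\le2\tau_k$. For the third, summing geometric series gives $\sum_k\chi(rR^{k/\ell})^2\le C\ell$ for every $r\ge0$, and $\sum_{k\le M}\tau_k^{-2}\le C\ell\tau_M^{-2}$.

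We shall use two elementary inequalities, in which absolute values and maxima of vectors are taken coordinatewise:

$$\Big\|\max_j|v^j|\Big\|\le\Big(\sum_j\|v^j\|^2\Big)^{1/2},\qquad\Big\|\max_j|Fv^j|\Big\|\le\|F\|_F\max_j\|v^j\|.\tag{17}$$

The second holds for any matrix $F$, by Cauchy–Schwarz in each row.

We prove $a_k\le2\Phi_k$ by induction. Assume it at all times before $k$. We have $\Gamma_0=0$. For $1\le j\le k$, the bound $D(t)-1\le t^2$ and (7) give $\Gamma_j\le\theta^2t_*^2I$. By (6), (7), (10) and (16),

$$\operatorname{tr}\Gamma_j\le\sum_{i\notin T}(t_i^j)^2\le\frac{D(t_*)^2\|u^{j-1}\|^2}{\mu^2\tau_j^2}\le\frac{Cs}\mu .$$

Applying (H2) to a constant multiple of $\Gamma_j$ yields

$$\|P\Gamma_jP\|\le Cg/\sqrt L\qquad(j\le k).\tag{18}$$

In (11), apply the first inequality of (17) to $Ge^j+\nu^j$, and the second to $Fe^j$. Since $|W_k|\le CL$,

$$\Big\|\max_{j\in W_k}|n^j|\Big\|\le C(f+g)\,\tau_k\max_{j\in W_k}a_j+2\zeta.\tag{19}$$

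Combining this with (13), we obtain

$$a_k\le\varphi_k+(3+2R/\eta)\,\zeta/\tau_k+C_3(f+g)\max_{j\in W_k}a_j.\tag{20}$$

Choose $c_*\le1/(8C_3)$. By (16) and the induction hypothesis, $a_k\le\Phi_k+\frac18\max(a_k,4\Phi_k)$. This implies $a_k\le2\Phi_k$ and closes the induction.

Thus (18)–(20) hold for all $k\le k_*$, and

$$a_k\le C\sqrt s,\qquad\sum_{k\le k_*}a_k^2\le CsL,\qquad a_k\le\varphi_k+C(f+g)\sqrt s.\tag{21}$$

For $i\in B$ we have $x_i^*=0$, so $|e_i^k|\le|n_i^k|$ by (12). Hence (19) gives

$$\|e_B^k\|\le C(f+g)\sqrt s\,\tau_k.\tag{22}$$

**Step 5: fewer than $b$ indices fire.** Suppose every $i\in B$ fires by time $k_*$. When $i$ fires at time $k$, (12) gives $|n_i^k|\ge|u_i^k|/\mu>\theta\tau_k/R$. Therefore

$$\frac{\theta\sqrt b}R\le\Big\|\max_{k\le k_*}\frac{|n_B^k|}{\tau_k}\Big\| .$$

Split $n_B^k=(Ge^k+\nu^k)_B+\nu_B+F_{BS}e_S^k+F_{BB}e_B^k$. By (11), (17) and (18), the right side is at most

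$$\frac{Cg}{\sqrt L}\Big(\sum_{k\le k_*}a_k^2\Big)^{1/2}+2g\sqrt s+\gamma\max_ka_k+f\max_k\frac{\|e_B^k\|}{\tau_k}.$$

By (15), (21), (22) and $\gamma\le f\le1$, this is at most

$$R^4\gamma\sqrt{s_{\rm eff}(x^*)}+C(g+f^2+f\mu^q)\sqrt s .$$

For $C_*$ large enough, this contradicts (H3).

So the second case of Step 1 holds, and $k_*=M$. Finally, (8), (10), (21) and $\|\Gamma_M\|\le t_*^2$ give $\|x^{M+1}-x^*\|\le C\tau_Ma_M\le C\sqrt s\,\tau_M$. ∎

## 4. Proofs of Theorems 1 and 2

A diagonal matrix with entries in $[0,1]$ and trace at most an integer $K$ is a convex combination of coordinate projections $\Pi_U$ with $|U|\le K$. Also $\|P\Pi_UP\|=\|P_{UU}\|$. Hence every $\Gamma$ in (H2) satisfies

$$\|P\Gamma P\|\le\theta^2\max\big\{\|P_{UU}\|:\ |U|\le\lceil s/(\mu\theta^2)\rceil\big\}.\tag{23}$$

### Proof of Theorem 1(a)

Let $\theta$ be a small constant, and assume $\delta_{2s}\le\theta^2/\sqrt L$. Take $b=s$, $F=0$, $f=\gamma=0$ and $g=4\theta^2$. Then (H1) holds, and (H3) holds if $\theta$ is small enough.

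Split a set $U$ in (23) into at most $n=\lceil1/(\mu\theta^2)\rceil$ parts of size at most $s$. Every corresponding block of $E_{UU}$ has norm at most $\delta_{2s}$, so $\|P_{UU}\|\le\mu(1+n\delta_{2s})$. Since $\mu\sqrt L\le2$,

$$\|P\Gamma P\|\le\theta^2\mu+2\delta_{2s}\le g/\sqrt L .$$

This is (H2), and Proposition 5 applies. ∎

### Gaussian preliminaries

We use three standard facts. In the first two, $Y$ is an $m\times t$ matrix with independent $\mathcal N(0,1/m)$ entries, and $v>0$.

**(G1)** With probability at least $1-2e^{-v^2/2}$, we have $\|Y\|\le1+(\sqrt t+v)/\sqrt m$ and, if $t\le m$, the least singular value of $Y$ is at least $1-(\sqrt t+v)/\sqrt m$ [FR, Ch. 9].

**(G2)** If a closed set contains $Y$ with probability at least $1/2$, then the Frobenius distance from $Y$ to that set is at most $v/\sqrt m$ with probability at least $1-e^{-v^2/2}$. This is Gaussian isoperimetry [Le].

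**(G3)** For $\delta\in(0,1)$ and Gaussian $A$ with $m\ge C_\delta K\log(eN/K)$, we have $\delta_K\le\delta$ with probability at least $1-2e^{-c_\delta m}$. This is the theorem of [BDDW] for a uniformly random orthogonal projection, whose concentration inequality is in [DG].

Let $\mathcal K$ denote the set of $m\times(s+b)$ matrices whose singular values are all within $6\sqrt{s/m}$ of 1. For $b\le s\le m/36$ and a fixed $T$ of size $s+b$, (G1) gives

$$\Pr(A_T\notin\mathcal K)\le2e^{-8s}.\tag{24}$$

**Lemma 6.** Let $A$ be Gaussian, $\mu\le1/16$ and $b\le s\le m/36$. Put $g_0=C_0\sqrt L\,(\sqrt\mu+\sqrt{s/m})$, with $C_0$ a suitable absolute constant. With probability at least $1-4e^{-m/2}$, both of the following hold.

1. (H2) holds with $\theta=1$ and $g=g_0$.
2. Whenever $A_T=X+Z$ with $X\in\mathcal K$ and $\|Z\|_F\le1$, we have $E_{TT}=G+F$ with $\|G\|\le g_0/\sqrt L$ and $\|F\|_F\le5\|Z\|_F$. If moreover $T=S\cup B$ and $Z_S=0$, then $\|F_{BS}\|_F\le(1+6\sqrt{s/m})\|Z\|_F$.

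**Proof.** Write $(\mu AA^{\mathsf T})^{-1}=I+Q$, so that $\mu^{-1}P=A^{\mathsf T}(I+Q)A$. Apply (G1) to the $N\times m$ matrix $\sqrt\mu A^{\mathsf T}$, with $v=\sqrt m$. Its singular values are within $2\sqrt\mu$ of 1, except with probability $2e^{-m/2}$. On this event $\|Q\|\le C\sqrt\mu$.

Let $K=\lceil s/\mu\rceil$, so that $K/N\le2s/m$. By (G1) and a union bound, except with probability $2e^{-m}$, every $U$ of size $K$ satisfies $\|A_U\|^2\le C(1+(K/m)\log(eN/K))$. Therefore

$$\|P_{UU}\|\le C\Big(\mu+\frac KN\log\frac{eN}K\Big)\le C\big(\mu+\sqrt{s/m}\big).$$

With (23), this proves part 1.

For part 2 take

$$G=X^{\mathsf T}X-I+A_T^{\mathsf T}QA_T,\qquad F=X^{\mathsf T}Z+Z^{\mathsf T}X+Z^{\mathsf T}Z .$$

The bounds follow from $X\in\mathcal K$, $\|X\|\le2$ and $\|A_T\|\le3$. If $Z_S=0$, then $F_{BS}=Z_B^{\mathsf T}X_S$. ∎

We shall make $g_0$ small using two observations: $\mu L\to0$ as $\mu\to0$, and $L\le\log\log(16N/s)$ when $m\ge s$.

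### Proof of Theorem 1(b)

Take $b=s$, $\theta=1$ and $f=\gamma=g=c_0$, where $c_0$ is a constant small enough that (H3) holds for every $s$-sparse vector. Choose $\mu_0\le1/16$ so that $C_0\sqrt{\mu L}\le c_0/2$ for $\mu\le\mu_0$.

If $\mu>\mu_0$, then $L$ is bounded by a constant, and the result follows from part (a) and (G3).

Let $\mu\le\mu_0$. If the constant in $m\ge Cs\log(eN/s)$ is large enough, then $g_0\le c_0$. By (24) and (G2), except with probability

$$\binom N{2s}e^{-c_0^2m/50}\le e^{-cm},$$

every $A_T$ with $|T|=2s$ is within Frobenius distance $c_0/5$ of $\mathcal K$. Lemma 6 then gives (H1) and (H2) for all $S$ simultaneously. ∎

### Proof of Theorem 2

Write $s_{\rm eff}=s_{\rm eff}(x^*)$, and fix $S\supset\operatorname{supp}x^*$ of size $s$. We choose a small constant $c_0\le\alpha/8$, then small constants $g$ and $\mu_0$, and finally take $s$ and $N/s$ large. All these choices depend only on $p$ and $\alpha$.

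If $\mu>\mu_0$, then $m>\mu_0N$, and Theorem 1(b) applies once $N/s$ is large. So assume $\mu\le\mu_0$. Put

$$\theta=1,\qquad b=\lceil c_0s\rceil\le2c_0s,\qquad v^2=2b\log(e^2N/b).$$

The conditional probability $\Pr([A_S,A_B]\in\mathcal K\mid A_S)$ is the same for all $B\subset S^c$ of size $b$. By (24) and Markov's inequality, it is at least $1/2$, except on an event of probability $4e^{-8s}$.

Condition on an $A_S$ outside this event. Apply (G2) to $A_B$, and take a union bound over $B$. Except with probability $\binom Nbe^{-v^2/2}\le e^{-b}$, every $B$ admits a decomposition

$$A_{S\cup B}=X+Z,\qquad X\in\mathcal K,\qquad Z_S=0,\qquad\|Z\|_F\le v/\sqrt m .$$

For large $N/s$ we have $\log(e^2N/b)\le R^2\log(N/s)$ and $1+6\sqrt{s/m}\le R$. The assumption on $m$ then gives

$$\frac v{\sqrt m}\le R\sqrt{\frac b{s_{\rm eff}+\alpha s}}\le1 .$$

Also $sL/m\le\log\log(16N/s)/(2\alpha\log(N/s))$. So $g_0\le g$ if $\mu_0$ is small and $N/s$ is large. By Lemma 6, (H1) and (H2) hold with

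$$\gamma=R^2\sqrt{\frac b{s_{\rm eff}+\alpha s}},\qquad f=10\sqrt{\frac b{\alpha s}} .$$

It remains to check (H3). Since $s_{\rm eff}\le s$ and $R^8=\sqrt{1+\alpha}$,

$$R^5\gamma\sqrt{s_{\rm eff}}\le\frac{R^7\sqrt b}{\sqrt{1+\alpha}}=\frac{\sqrt b}R .$$

The other term satisfies

$$C_*(g+f^2+f\mu^q)\sqrt s\le C_*\Big(\frac g{\sqrt{c_0}}+\frac{100\sqrt{2c_0}}\alpha+\frac{10\mu_0^q}{\sqrt\alpha}\Big)\sqrt b .$$

Choosing first $c_0$, and then $g$ and $\mu_0$, makes this less than $(1-1/R)\sqrt b$ and ensures $f+g\le c_*$. Proposition 5 applies. The total failure probability is at most $4e^{-m/2}+4e^{-8s}+e^{-c_0s}$. ∎

## 5. Proof of Theorem 3

Take $n>K+1$ large. Then take $N$ so large that $r=2n/N$ satisfies $r^q\le1/(32n)$, where $q=1-p$. In particular $r\le1/2$.

Let $h$ be the indicator vector of $\{1,\dots,n\}$. Let $A$ have $N-1$ orthonormal rows and kernel $\mathbb Rh$. Then $P=I-hh^{\mathsf T}/n$, so

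$$\delta_K\le\frac1{N-1}+\frac{2K}n\le\delta .$$

Let $x^*=(n-1,1,0,\dots,0)$. For $k\ge1$ we have $x^k=x^*-t_kh$ for a scalar $t_k$, and (1) becomes

$$t_{k+1}=\frac{\sum_{i\le n}\omega_i^kx_i^*}{\sum_{i\le n}\omega_i^k}.$$

The initial weights are equal, so $t_1=1$. Thus $\|x^1\|_1\le2n$, and $\varepsilon_k\le r$ for $k\ge1$.

Suppose $|t_k-1|\le r$. Then $|x_2^k|\le r$, so $\omega_2^k\ge(2r)^{-1-q}$. Every other $i\le n$ has $|x_i^k|\ge1/2$, so $\omega_i^k\le4$. Since $x_2^*=1$ and $\sum_{i\le n}|x_i^*-1|\le2n$,

$$|t_{k+1}-1|\le8n(2r)^{1+q}\le32n\,r^{1+q}\le r .$$

By induction, $\|x^k-x^*\|_\infty=|t_k|\ge1/2$ for all $k\ge1$. ∎

For $K\ge4$ and small $\delta$, these matrices satisfy the hypothesis of Theorem 1(a) with $s=2$. The failure is therefore caused by the smoothing rule alone.

## 6. Proof of Theorem 4

In this section constants depend only on $\rho$ and $\kappa$. Let $S\supset\operatorname{supp}x^*$ have size $s$. Define

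$$d_i^k=\max(|x_i^k|,\varepsilon_k),\qquad u_i^k=x_i^{k+1}/d_i^k,\qquad v_i^k=x_i^k/d_i^k,$$

$$J_k=\frac12\sum_i\Big(\frac{(x_i^k)^2}{d_i^k}+d_i^k\Big),\qquad\mathcal G_k=J_k-\|x^*\|_1,\qquad H_k=\|x^k_{S^c}\|_1 .$$

Then $Pu^k=u^k$ and $|v_i^k|\le1$. If $\varepsilon_k=0$, the NSP gives $x^k=x^*$, and we set $\mathcal G_j=0$ for $j\ge k$.

**Step 1: dissipation.** As long as the algorithm has not stopped,

$$2(J_k-J_{k+1})\ge\sum_id_i^k(v_i^k-u_i^k)^2+\sum_id_i^k(u_i^k-v_i^{k+1})^2.\tag{25}$$

Indeed, by Pythagoras in the weighted norm, replacing $x^k$ by $x^{k+1}$ in $2J_k$ lowers it by exactly the first sum.

Next fix a coordinate, and write $x=x_i^{k+1}$, $d=d_i^k$, $d'=d_i^{k+1}$. Replacing $d$ by $d'$ lowers $x^2/d+d$ by

$$(d-d')\Big(1-\frac{x^2}{dd'}\Big)\ge\frac{(d-d')^2}d\ge d\Big(\frac xd-\frac x{d'}\Big)^2 .$$

The first inequality is an equality if $d'=|x|$. Otherwise it follows from $|x|<d'=\varepsilon_{k+1}\le d$. The second uses $|x|\le d'$. This proves (25). In particular $\mathcal G_k$ is nonincreasing.

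**Step 2: comparison of scales.** We have $\|x^k\|_1\le J_k\le\|x^k\|_1+N\varepsilon_k/2$ and $N\varepsilon_k\le\kappa H_k$. The NSP gives

$$(1-\rho)H_k\le\|x^k\|_1-\|x^*\|_1\le\|x^k-x^*\|_1\le2H_k .$$

So $\mathcal G_k$, $H_k$ and $\|x^k-x^*\|_1$ are comparable up to constants.

Choose $j\le k$ with $\varepsilon_k=\varepsilon_j=\kappa\sigma_s(x^j)/N$. Let $U$ index the $s$ largest entries of $x^j$ in magnitude, and let $h'=x^j-x^*$. By the NSP,

$$\|x^*\|_1\ge\|x_U^j\|_1-\|h'_U\|_1+\|h'_{U^c}\|_1-\|x^j_{U^c}\|_1\ge\|x^j\|_1-2\sigma_s(x^j).$$

Therefore

$$\mathcal G_k\le\mathcal G_j\le2\sigma_s(x^j)+N\varepsilon_j/2\le3N\varepsilon_k/\kappa.\tag{26}$$

**Step 3: progress over a window.** Put

$$a=\tfrac12(1-\rho-\kappa/4),\qquad n=1+\Big\lceil\frac{\log\Lambda}{\log(1+a)}\Big\rceil .$$

Fix $k$ with $\mathcal G_k>0$. Write $h=x^k-x^*$, $H=H_k$ and $\Delta=\mathcal G_k-\mathcal G_{k+n}$. We claim that

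$$\Delta\ge\frac{c\,\mathcal G_k}{1+\beta\Lambda n}.\tag{27}$$

We may assume $\Delta\le\mathcal G_k/2$. Then the algorithm has not stopped by time $k+n$, and (26) gives $\varepsilon:=\varepsilon_{k+n}\ge cH/N$.

Let $l=k+n-1$. For $i\in S$ put $V_i=\sum_{j=k}^{l-1}|u_i^{j+1}-u_i^j|$. Each difference $u^{j+1}-u^j$ lies in the range of $P$, and equals $(u^{j+1}-v^{j+1})+(v^{j+1}-u^j)$. All $d_i^j$ in the window are at least $\varepsilon$. So (25) and Cauchy–Schwarz give

$$\|V\|\le\sqrt\beta\sum_{j=k}^{l-1}\|u^{j+1}-u^j\|\le2\sqrt{\beta n\Delta/\varepsilon}.$$

Call $i\in S$ *persistent* if $|u_i^j|>1+a$ for all $k\le j\le l$. For such $i$ we have $d_i^{j+1}\ge|x_i^{j+1}|\ge(1+a)d_i^j$ throughout the window, so $d_i^l\ge\Lambda\varepsilon$. Put $Y_i=|u_i^l-v_i^l|$ for persistent $i$, and $Y_i=0$ otherwise. By (25),

$$\|Y\|^2\le2\Delta/(\Lambda\varepsilon).$$

Every $i\in S$ satisfies

$$|u_i^k|\le1+a+V_i+Y_i .$$

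For persistent $i$, this follows by comparing $u_i^k$ with $u_i^l$ and using $|v_i^l|\le1$. For the other $i$, compare with a time $j$ at which $|u_i^j|\le1+a$.

Now $\|h_S\|_1\le\rho H$ and $\|h\|\le2H\sqrt{\Lambda/N}$. Using $N\varepsilon\ge cH$, we get

$$\Big|\sum_{i\in S}u_i^kh_i\Big|\le(\rho+a)H+\|h\|(\|V\|+\|Y\|)\le(\rho+a)H+C\sqrt{(1+\beta\Lambda n)H\Delta}.$$

On $S^c$ we have $h_i=x_i^k$, and $|x_i^k|-\varepsilon_k/4\le(x_i^k)^2/d_i^k\le|x_i^k|$. By (25) and Cauchy–Schwarz,

$$\sum_{i\notin S}u_i^kh_i\ge\sum_{i\notin S}v_i^kx_i^k-\sqrt{2\Delta H}\ge(1-\kappa/4)H-\sqrt{2\Delta H}.$$

Since $h\in\ker A$, we have $\langle u^k,h\rangle=0$. The last two displays therefore give $aH\le C\sqrt{(1+\beta\Lambda n)H\Delta}$. This proves (27).

Iterating (27) over consecutive windows, and using $n\le C\log(2\Lambda)$ and Step 2, proves the stated rate.

**Step 4: Gaussian matrices.** Suppose $\delta_{2K}\le1/5$ for some $K\ge s$. For $h\in\ker A$, let $U$ index its $K$ largest entries in magnitude. The standard estimate [FR, proof of Theorem 6.9] gives

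$$\|h_U\|\le\frac{\delta_{2K}}{1-\delta_{2K}}\,\frac{\|h\|_1}{\sqrt K}\le\frac{\|h\|_1}{4\sqrt K}.$$

Also $\|h_{U^c}\|^2\le\|h\|_1^2/K$. So we may take $\rho=1/3$, $\kappa=1$, $\Lambda=2N/K$ and $\beta=6\mu/5$. Then

$$(1+\beta\Lambda)\log^2(2\Lambda)\le C\,\frac mK\log^2\frac{4N}K .$$

For Gaussian $A$ with $m\ge Cs\log(eN/s)$, (G3) allows $K=\max\{s,\lfloor cm/\log(eN/m)\rfloor\}$. The right side is then $O(\log^3(eN/m))$. ∎

## 7. Scope of the results

The constants are not optimized, and those in Theorems 1 and 2 deteriorate as $p\to1$. Theorem 2 is a sufficient condition for large $s$ and $N/s$; we do not prove a matching failure result. The hypothesis of Theorem 1(a) concerns the row-orthonormalized matrix, which is all that IRLS depends on. Theorem 4 improves on [KMS] when $\beta\Lambda$ is small, as it is for Gaussian matrices. It does not improve the worst case over all matrices with the null space property.
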